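\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\R{{\mathbb R}}
\def\Prob{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Class{{\mathcal C}}
\def\dist{{\rm d}}
\def\sign{{\rm sign}}
\def\inter{{\rm int}}
\def\one{{\bf 1}}
\def\ind{\chi}
\def\eps{\varepsilon}

\begin{document}

\title{Borsuk's problem in normed spaces with many symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n$ exceed a large universal constant, and consider a norm on $\R^n$ which is invariant under
permutations and sign changes of the coordinates. We show that any compact set of diameter $2$ in this norm
can be covered by fewer than $2^n$ open unit balls, unless the unit ball is a cube and the set contains
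all vertices of one of its translates. No symmetry of the set is assumed.
This proves the Boltyanski--Gohberg partition conjecture, together with its equality case,
for all $1$-symmetric spaces of sufficiently large dimension, and in particular for the spaces $\ell_p^n$
with a threshold on $n$ which does not depend on $p$.
\end{abstract}

{\bf MSC (2020):} 52C17, 52A21 (primary), 46B07.

\section{Introduction}

Let $B$ be an origin-symmetric convex body in $\R^n$, and let diameters be measured in the norm $\|\cdot\|_B$
with unit ball $B$. For a bounded set $S$ with at least two points, denote by $b_B(S)$ the least number of parts
of strictly smaller diameter into which $S$ can be divided. For the Euclidean norm, estimating this number is
Borsuk's problem. B.~Gr\"unbaum \cite{Gr} solved the problem for normed planes, and in 1965
V.~Boltyanski and I.~Gohberg \cite{BG} conjectured that
$$b_B(S)\leq 2^n$$
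for every norm on $\R^n$ and every $S$. Equality is expected only when $B$ and the closed convex hull of $S$ are
homothetic parallelotopes. We refer to \cite{WXZ} for this formulation and for the history of the question.

For arbitrary norms, the best estimate that we know of is
\begin{equation}\label{eq: general}
b_B(S)\leq 2^n\bigl(n\log n+n\log\log n+O(n)\bigr).
\end{equation}
It is due to J.~Wang, F.~Xue and C.~Zong \cite{WXZ}, and it also follows from Y.~Gorodzha's recent bound
in Hadwiger's covering problem \cite{Gor}, since $b_B(S)$ is at most the covering number of the
closed convex hull of $S$ (for the three-dimensional covering problem, see \cite{AHZ}).
In the Euclidean case the conjecture holds by a theorem of M.~Lassak \cite{La}, and exponentially better bounds
were found by O.~Schramm \cite{S} and by J.~Bourgain and J.~Lindenstrauss \cite{BL}.
For $\ell_p^n$, the inequality $b_B(S)\leq 2^n$ was verified for $n=3$ by L.~Yu and C.~Zong \cite{YZ},
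and for $n=4$, as well as for $p>\log_2 n$, by J.~Wang and F.~Xue \cite{WX}.
Coverings of sets in $\ell_p^n$ by balls of a prescribed diameter are studied in the recent preprint \cite{BVR}.

Denote by $\Class_n$ the class of convex bodies in $\R^n$ which are invariant under all permutations and sign changes
of the coordinates, that is, the unit balls of {\it $1$-symmetric} norms.
K.~Tikhomirov \cite{T} proved that, for large $n$, a body $B\in\Class_n$ other than a cube can be illuminated by fewer than $2^n$
directions; equivalently, it can be covered by fewer than $2^n$ translates of $\inter(B)$.
W.~R.~Sun and B.-H.~Vritsiou \cite{SV} extended this to all $n\geq 3$.
These theorems bound $b_B(S)$ when $S$ lies in a ball of the same diameter, for instance when $S$ is centrally symmetric,
but they do not apply to a general set. In this note we show that the symmetries of the norm alone suffice.

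\begin{theor}\label{t: main}
There is a universal constant $C>0$ for which the following holds. Let $n\geq C$, let $B\in\Class_n$, and let $S\subset\R^n$ be a
compact set of diameter at most $2$ in the norm $\|\cdot\|_B$. Then $S$ can be covered by fewer than $2^n$ translates of $\inter(B)$,
unless $B$ is a cube and $S$ contains all vertices of a translate of $B$.
If $\|e_1+\dots+e_n\|_B\geq\frac32\|e_1\|_B$, then $\bigl(\frac12+\frac1n\bigr)2^n$ translates are enough.
\end{theor}

By compactness, $\inter(B)$ can be replaced with $\lambda B$ for some $\lambda<1$. In the exceptional case the convex hull of $S$
is a translate of the cube $B$, and $b_B(S)=2^n$. Passing to the closure of a given set and rescaling, we obtain

\begin{cor}
Let $n\geq C$ and $B\in\Class_n$. Then $b_B(S)\leq 2^n$ for every bounded set $S$ with at least two points,
with equality only if $B$ is a cube and the closed convex hull of $S$ is homothetic to $B$.
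In particular, for all $1\leq p<\infty$, every such set in $\ell_p^n$ splits into fewer than $2^n$ parts of smaller diameter.
\end{cor}

\bigskip

Let us comment on the proof, whose plan is taken from \cite{T}. Norms close to the maximum norm are treated by an explicit
construction (Section~\ref{s: det}). For the remaining norms, the centers of the balls are built from sign vectors, and the saving comes
from projecting out coordinates: either one fixed coordinate, as in the family $\{-1,1\}^{n-1}\times\{0\}$ of \cite{T},
or a random set of them (Section~\ref{s: rand}). The new difficulty is that $S$ has no symmetries, so that there is no origin around which
to place the sign vectors. We show that the part of $S$ which is hard to cover clusters around the vertices of a cube,
and this cube supplies the origin. For norms which are very far from the maximum norm, an entropy argument based on the ordering of outer normals
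from \cite{T} gives an exponential saving (Section~\ref{s: exp}).

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, $\one=e_1+\dots+e_n$ and $t_+=\max(t,0)$. The indicator of an event $A$ is $\ind_A$, and logarithms are natural.
A body $B\in\Class_n$ being fixed, we write $\|\cdot\|$ for its norm and $\|\cdot\|_*$ for the dual norm, which is also $1$-symmetric. Put
$$\varphi(j):=\|e_1+\dots+e_j\|,\qquad \dist(B):=\varphi(n)/\varphi(1).$$
The number $\dist(B)\geq1$ is the distance to the cube used in \cite{T}; it equals $1$ only when $B$ is a dilate of $[-1,1]^n$.

A $1$-symmetric norm is monotone in the absolute values of the coordinates. Thus a box $\prod_i[-r_i,r_i]$ lies in $\|r\|B$.
The norm does not increase when a group of coordinates is replaced by their mean, whence
\begin{equation}\label{eq: top}
\frac{\varphi(j)}{j}\sum_{i\in I}|x_i|\leq\|x\|\qquad\mbox{for all }I\subset[n]\mbox{ with }|I|=j.
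\end{equation}
The next statement is a special case of \cite[Lemmas~3 and~4]{T}.

\begin{lemma}\label{l: ordering}
Let $\gamma$ be an outer normal to a body from $\Class_m$ at a boundary point $t$ with $0<t_1<\dots<t_m$.
Then $0\leq\gamma_1\leq\dots\leq\gamma_m$.
\end{lemma}
\begin{proof}
Otherwise a sign change or a transposition of the coordinates of $t$ would increase $\langle\gamma,t\rangle$.
\end{proof}

From now on, $S$ is a compact set of diameter at most $2$. Let $X$ be a random point of $S$, and let $v$ be a bounded random vector
distributed as $-v$. Whatever the dependence between $X$ and $v$,
\begin{equation}\label{eq: width}
\E\langle v,X\rangle\leq\E\max_{x\in S}\langle v,x\rangle=\frac12\,\E\max_{x,y\in S}\langle v,x-y\rangle\leq\E\|v\|_*.
\end{equation}

Shannon entropy is denoted by $H$ and differential entropy by $h$.
Let $\Psi(a)$ be the supremum of $H(J)$ over integer-valued $J$ with $\E|J|\leq a$.
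The function $\Psi$ is nondecreasing and concave with $\Psi(0)=0$, hence subadditive.
Comparison with the distribution proportional to $a^{|j|}$ gives
\begin{equation}\label{eq: psi}
\Psi(a)\leq a\log(1/a)+3a,\qquad 0<a\leq1/2.
\end{equation}
We will use K.~Marton's transportation inequality \cite{Ma} in the following form.

\begin{lemma}\label{l: marton}
If a random vector $\sigma\in\{-1,1\}^n$ satisfies $H(\sigma)\geq n\log2-\Delta$, then it can be coupled with a uniformly distributed
$\omega\in\{-1,1\}^n$ so that $\sum_i\Prob\{\sigma_i\neq\omega_i\}\leq\sqrt{n\Delta/2}$.
\end{lemma}

Put $B':=(1-n^{-2})B$. We say that a random vector $X$ with finitely many values is {\it $L$-spread} if
$$\Prob\{X\in z+B'\}\leq 2^{-n}e^{L}\quad\mbox{for all }z\in\R^n,$$
and that a set is {\it $L$-large} if it contains the range of an $L$-spread vector.
The next lemma is the standard greedy covering argument; see \cite{N}.

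\begin{lemma}\label{l: greedy}
Let $n$ be large, $\|\one\|=1$ and $L\leq n/2$. If $S$ is not $L$-large, then it can be covered by at most $n^22^ne^{-L}$ translates of $\inter(B)$.
\end{lemma}
\begin{proof}
By \eqref{eq: top}, $S$ lies in a cube of side $2n$. Hence there is $P\subset S$ with $|P|\leq(5n^3)^n$ such that each point of $S$ is within
$\ell_\infty$-distance $n^{-2}/2$ of $P$. The uniform distribution on a nonempty subset of $P$ is not $L$-spread, so some translate of $B'$ contains
more than a fraction $2^{-n}e^L$ of that subset. Repeating this, we cover $P$ by at most $2^ne^{-L}\log|P|+1$ translates of $B'$.
As $[-1,1]^n\subset B$, the concentric translates of $\inter(B)$ cover $S$.
\end{proof}

\section{Covering in norms close to the maximum norm}\label{s: det}

The construction in this section is deterministic and works in every dimension.

\begin{prop}\label{p: det}
Let $n\geq2$ and $\dist(B)<3/2$. Then $S$ can be covered by $2^n-1$ translates of $\inter(B)$, unless $B$ is a cube and $S$ contains
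all vertices of a translate of $B$.
\end{prop}
\begin{proof}
Normalize so that $\|e_1\|=1$, and put $d:=\|\one\|<3/2$. After a translation, $S\subset[-1,1]^n$.
If $d>1$, set $\rho:=1/d$. The set $S$ cannot contain both a point with all coordinates above $\rho$ and a point with all coordinates below $-\rho$.
So, after a reflection, every point of $S$ has a coordinate not exceeding $\rho$.
If $d=1$, we may assume that $S$ misses the vertex $\one$, and by compactness the same property holds for some $\rho\in(2/3,1)$.

For $I\subset[n]$ with $|I|\geq2$, let $P_I$ be the box with sides $[-1,1/3]$ in the coordinates from $I$ and $[1/3,1]$ in the others.
For $i\in[n]$, let $P_i$ be the box with side $[-1,\rho]$ in the $i$-th coordinate and $[1/3,1]$ in the others.
These $2^n-1$ boxes cover $S$. Indeed, take $x\in S$ and let $I:=\{i:x_i\leq1/3\}$. If $|I|\geq2$ then $x\in P_I$; if $I=\{i\}$ then $x\in P_i$;
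and if $I=\emptyset$ then $x\in P_i$ for any $i$ with $x_i\leq\rho$.

The vector of half-sides of $P_I$ has norm at most $2d/3<1$. That of $P_i$ has norm at most
$$\frac d3+\frac{1+\rho}{2}-\frac13.$$
This equals $(1+\rho)/2$ if $d=1$, and $1-(d-1)(3-2d)/(6d)$ if $d>1$. In both cases it is less than $1$.
\end{proof}

\section{Randomized covering in norms far from the maximum norm}\label{s: rand}

The rest of the note is devoted to the following statement, which together with Proposition~\ref{p: det} proves Theorem~\ref{t: main}.

\begin{prop}\label{p: far}
If $n$ is sufficiently large and $\dist(B)\geq3/2$, then $S$ can be covered by at most $\bigl(\frac12+\frac1n\bigr)2^n$ translates of $\inter(B)$.
\end{prop}

We now normalize so that $\|\one\|=1$. Then $[-1,1]^n\subset B$, $\varphi(1)\leq2/3$, and by \eqref{eq: top} every sign vector has dual norm at most $n$.
Let $k$ be the least positive integer with $\varphi(k)\geq1-(k/n)^{1/20}$, and put $\eps:=(k/n)^{1/20}$. For large $n$ we have $k\geq2$, and therefore
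\begin{equation}\label{eq: k}
k=\eps^{20}n,\qquad\eps\geq n^{-1/20},\qquad\varphi(k)\geq1-\eps,\qquad\varphi(k-1)\leq1-\eps/2.
\end{equation}
Roughly speaking, the last inequality lets us project out $k-1$ coordinates, while the preceding one restricts the shape of $S$.
In this section we assume that $\eps\leq\eps_0$, where $\eps_0>0$ is a sufficiently small universal constant, and that $n$ is large.
Put
$$R:=1+2\eps,\qquad W(u):=\sum_{i=1}^n(|u_i|-2R)_+.$$

\begin{lemma}\label{l: pairs}
If $\|u\|\leq2$ then $W(u)\leq3k$. If, in addition, $|u_i|\geq2-10\eps$ for at least $k$ indices $i$, then $W(u)\leq14\eps k$.
\end{lemma}
\begin{proof}
By \eqref{eq: top} and \eqref{eq: k}, the $k$ largest of the numbers $|u_i|$ add up to at most $2k/(1-\eps)\leq2Rk$.
Hence only these numbers can contribute to $W(u)$, and $W(u)\leq2Rk\leq3k$. Under the additional assumption, $W(u)\leq2Rk-(2-10\eps)k$.
\end{proof}

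Given a random point $X$ of $S$ and its independent copy $X'$, we write
$$w_i:=\E(|X_i-X_i'|-2R)_+,\qquad\mbox{so that}\qquad\sum_iw_i=\E W(X-X')\leq3k.$$
The next lemma says that a spread vector is close to a random vertex of a cube.

\begin{lemma}\label{l: cube}
Let $X$ be an $\eps^5n$-spread random point of $S$. Then there are a point $c\in\R^n$ and a coupling of $X$ with a uniformly distributed
$\omega\in\{-1,1\}^n$ such that the vector $Y:=X-c$ and the events $A_i:=\{|Y_i-\omega_i|>5\eps\}$ satisfy
$$\sum_{i=1}^n\E(1+|Y_i|)\ind_{A_i}\leq\eps^2n.$$
\end{lemma}
\begin{proof}
Choose $c_i$ to minimize $t_i:=\E(|X_i-c_i|-R)_+$. The one-sided derivatives at the minimum show that
$$q:=\max\bigl(\Prob\{Y_i>R\},\Prob\{Y_i<-R\}\bigr)\leq\min\bigl(\Prob\{Y_i\geq R\},\Prob\{Y_i\leq-R\}\bigr).$$
Considering pairs $Y_i,Y_i'$ on opposite sides of $(-R,R)$, we get $w_i\geq2qt_i$.
Considering pairs with one member in $[-R,R]$, we get $w_i\geq2(1-2q)\E(|Y_i|-3R)_+$.
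If $q\geq1/4$, it follows that $t_i\leq2w_i$. Otherwise $t_i\leq4Rq+\E(|Y_i|-3R)_+\leq4Rq+w_i$, whence $t_i(t_i-w_i)\leq2Rw_i\leq4w_i$.
In either case $t_i\leq2w_i+2\sqrt{w_i}$. Since $\sum_iw_i\leq3\eps^{20}n$, we obtain $\sum_it_i\leq4\eps^{10}n$.

Let $J_i:=0$ if $|Y_i|\leq1+3\eps$, and let $J_i$ be a nearest integer to $Y_i$ otherwise. Then $|J_i|\leq4(|Y_i|-R)_+/\eps$, so
$$\sum_i\E|J_i|\leq16\eps^9n,\qquad H(J)\leq n\Psi(16\eps^9)\leq\eps^5n.$$
Define sign vectors $\sigma,\tau$ by letting $\sigma_i=1$ exactly when $Y_i>1-5\eps$, and $\tau_i=-1$ exactly when $Y_i<-1+5\eps$.
The value of $(\sigma,J)$ confines $X$ to a translate of $(1-\eps)[-1,1]^n\subset B'$.
Hence each value has probability at most $2^{-n}\exp(\eps^5n)$, and $H(\sigma)\geq n\log2-2\eps^5n$. The same holds for $\tau$.

By Lemma~\ref{l: marton}, we can couple $\sigma$, and with it $X$, to a uniform $\omega$ so that $\sum_i\Prob\{\sigma_i\neq\omega_i\}\leq\eps^{5/2}n$.
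In particular $\sum_i|\Prob\{\sigma_i=1\}-\frac12|\leq\eps^{5/2}n$, and likewise for $\tau$.
As $\sigma_i\leq\tau_i$, this gives $\sum_i\Prob\{\sigma_i\neq\tau_i\}\leq2\eps^{5/2}n$.
The event $A_i$ does not occur when $J_i=0$ and $\sigma_i=\tau_i=\omega_i$. Thus
$$\sum_i\E(1+|Y_i|)\ind_{A_i}\leq\sum_i\bigl(3\Prob(A_i)+t_i\bigr)\leq\bigl(48\eps^9+9\eps^{5/2}+4\eps^{10}\bigr)n\leq\eps^2n.\qedhere$$
\end{proof}

For small $k$, we project out one fixed coordinate.

\begin{lemma}\label{l: small k}
If $k\leq\log^2n$, then $S$ can be covered by at most $\bigl(\frac12+\frac1n\bigr)2^n$ translates of $\inter(B)$.
\end{lemma}
\begin{proof}
Put $L:=\log^2n$ and note that $L\leq\eps^5n$. We claim that any two $L$-large sets $S',S''\subset S$ contain points $x'\in S'$ and $x''\in S''$ with
$\|x'-x''\|_\infty\leq2.1$.

Apply Lemma~\ref{l: cube} to $L$-spread points of the two sets, obtaining $(X',c',\omega')$ and $(X'',c'',\omega'')$, which we take to be independent.
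Let $s_i:=1$ if $c_i'\geq c_i''$ and $s_i:=-1$ otherwise. With probability $1/4$ we have $\omega_i'=s_i=-\omega_i''$, and then
$|X_i'-X_i''|\geq2-10\eps$, unless one of the two events $A_i$ occurs. So the expected number of indices with this inequality is at least $n/4-2\eps^2n>k$.
By Lemma~\ref{l: pairs}, some realization satisfies $\|X'-X''\|_\infty\leq2R+14\eps k$. Since $\eps k\leq L^{21/20}n^{-1/20}$, the claim follows.

By Lemma~\ref{l: greedy}, we may assume that $S$ is $L$-large. Set
\begin{align*}
a_i&:=\inf\bigl\{t:\,S\cap\{x_i\leq t\}\mbox{ is $L$-large}\bigr\},\\
b_i&:=\sup\bigl\{t:\,S\cap\{x_i\geq t\}\mbox{ is $L$-large}\bigr\}.
\end{align*}
The claim gives $b_i-a_i\leq2.1$. The $2n$ sets $S\cap\{x_i\leq a_i-0.05\}$ and $S\cap\{x_i\geq b_i+0.05\}$ are not $L$-large,
so they can be covered by $2n^32^ne^{-L}\leq2^n/n$ translates of $\inter(B)$ altogether.
The rest of $S$ lies in a cube of side $2.2$. Halve this cube in all directions except $e_n$.
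For each of the $2^{n-1}$ resulting boxes, the vector of half-sides is $0.55(\one+e_n)$, whose norm is at most $0.55\cdot5/3<1$.
\end{proof}

For larger $k$, the coordinates to be projected out are chosen at random.

\begin{lemma}\label{l: medium k}
The set $S$ is not $10^{-7}k$-large.
\end{lemma}
\begin{proof}
Suppose that $X$ is a $10^{-7}k$-spread point of $S$. Then Lemma~\ref{l: cube} applies; let $Y$, $\omega$ and $A_i$ be as in that lemma.
For a real random variable $\xi$ with finitely many values, put
$$H_r(\xi):=\inf_\pi\,\E\log\frac{1}{\pi([\xi-r,\xi+r])},$$
the infimum being over probability measures $\pi$ on $\R$. (This is a version of J.~K\"orner's graph entropy \cite{Ko}.)
If a function $D$ of $\xi$ confines $\xi$ to an interval of length $2r$, then $H_r(\xi)\leq H(D)$.

Let $E\subset[n]$ be a set of $k-1$ indices, to be chosen below. Put $r_i:=1+\eps/40$ for $i\in E$ and $r_i:=0.9$ otherwise. By \eqref{eq: k},
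$$\|r\|\leq0.9+(0.1+\eps/40)(1-\eps/2)\leq1-\eps/40,$$
so the box $P:=\prod_i[-r_i,r_i]$ lies in $B'$. If $Z$ is independent of $Y$ and has a product distribution $\pi_1\otimes\dots\otimes\pi_n$,
then by Jensen's inequality
$$\Prob\{Y\in Z+P\}=\E\prod_i\pi_i([Y_i-r_i,Y_i+r_i])\geq\exp\sum_i\E\log\pi_i([Y_i-r_i,Y_i+r_i]).$$
As $X$ is spread, it follows that
\begin{equation}\label{eq: lower}
\sum_iH_{r_i}(Y_i)\geq n\log2-10^{-7}k.
\end{equation}
We will reach a contradiction in three steps.

\medskip
{\it Step 1: $\sum_iw_i\leq15\eps k$.}
Let $(X',\omega')$ be an independent copy of $(X,\omega)$, with the corresponding events $A_i'$.
By the Chebyshev and Markov inequalities, outside an event of probability at most $9/n+8\eps^2$, the vectors $\omega,\omega'$ differ in at least $n/3$ coordinates
and $A_i\cup A_i'$ occurs for at most $n/4$ indices. In that case $|X_i-X_i'|\geq2-10\eps$ for at least $n/12\geq k$ indices. Lemma~\ref{l: pairs} gives
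$$\sum_iw_i\leq14\eps k+3k(9/n+8\eps^2)\leq15\eps k.$$

{\it Step 2: $H_{0.9}(Y_i)\leq\log2+\Psi(C_1w_i)$ for all $i$, where $C_1$ is a universal constant.}
Fix $q_0\in(0,1/4)$ with $\Psi(24q_0)\leq\log2$. Let $\xi$ be a translate of $Y_i$ whose $q_0$- and $(1-q_0)$-quantiles are $-b$ and $b$,
and let $\xi'$ be its independent copy. Note that $\E(|\xi-\xi'|-2.1)_+\leq w_i$.

If $b\geq0.9$, let $J:=0$ when $|\xi|\leq1.4$, and let $J$ be a nearest integer to $\xi$ otherwise.
Given $|\xi|>1.4$, with probability at least $q_0$ we have $|\xi-\xi'|-2.1\geq|\xi|-1.2\geq|\xi|/7$.
Hence $\E|J|\leq14w_i/q_0$, and we take $D:=(\ind_{\{\xi\geq0\}},J)$.

If $b<0.9$, define $J$ in the same way with the threshold $0.9$ in place of $1.4$.
We have $\Prob\{|\xi|>0.9\}\leq2q_0$. Given $|\xi|>6$, with probability at least $1/2$ we have $|\xi-\xi'|-2.1\geq|\xi|-3\geq|\xi|/2$.
Hence $\E|J|\leq24q_0+8w_i$, and we take $D:=J$. In both cases $H(D)\leq\log2+\Psi(14w_i/q_0)$.

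By Step~1, concavity and \eqref{eq: psi},
\begin{equation}\label{eq: tails}
\sum_i\Psi(C_1w_i)\leq n\Psi(15C_1\eps^{21})=O\bigl(k\eps\log(1/\eps)\bigr).
\end{equation}

{\it Step 3: the choice of $E$.}
Put
$$a_i:=\E(\omega_iY_i-1)\ind_{A_i^c}\geq-5\eps,\qquad b_i:=\E(1+|Y_i|)\ind_{A_i}.$$
By \eqref{eq: width}, $\E\langle\omega,Y\rangle=\E\langle\omega,X\rangle\leq n$. Hence $\sum_ia_i\leq\sum_ib_i\leq\eps^2n$.
By Markov's inequality, the fraction of indices with $a_i>\eps/100$ is at most $(5+\eps)/5.01$, and the fraction with $b_i>\eps$ is at most $\eps$.
So at least $n/1000\geq k$ indices satisfy $a_i\leq\eps/100$ and $b_i\leq\eps$. We choose $E$ among them.

Fix $i\in E$ and let $\theta:=10^{-3}$. Let $\pi$ be the law of the following variable. With probability $1-\theta-\eps$, it is a random sign.
With probability $\theta$, it is uniform on $[-6\eps,6\eps]$; this is the event that the coordinate is projected out.
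With probability $\eps$, it is a random integer, equal to $j$ with probability $2^{-|j|}/3$.
Write $p:=\pi([Y_i-r_i,Y_i+r_i])$.

On $A_i^c$, the variable $u:=(r_i-\omega_iY_i)/(6\eps)$ lies in $[-1,1]$. The interval $[Y_i-r_i,Y_i+r_i]$ then contains $\omega_i$ and a fraction
$(1+u)/2$ of $[-6\eps,6\eps]$, so that $2p\geq1-\eps+\theta u$. Moreover,
$$\E u\ind_{A_i^c}\geq\frac16\Bigl(\frac{1-\eps}{40}-\frac1{100}\Bigr)\geq\frac1{500}.$$
On $A_i$ we have $2p\geq(\eps/3)2^{-|Y_i|}$. Using $\log(1+x)\geq x-x^2$ for $|x|\leq1/2$, we get
$$\E\log(2p)\geq\frac{\theta}{500}-\eps-(\theta+\eps)^2-\eps\log(3/\eps)\geq5\cdot10^{-7}.$$
Thus $H_{r_i}(Y_i)\leq\log2-5\cdot10^{-7}$ for $i\in E$. Together with Step~2 and \eqref{eq: tails}, this yields
$$\sum_iH_{r_i}(Y_i)\leq n\log2-5\cdot10^{-7}(k-1)+O\bigl(k\eps\log(1/\eps)\bigr).$$
Since $k-1\geq k/2$ and $\eps\leq\eps_0$, this contradicts \eqref{eq: lower}.
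\end{proof}

\section{Norms with an exponential saving}\label{s: exp}

It remains to treat $\eps>\eps_0$. We keep the normalization $\|\one\|=1$.

\begin{prop}\label{p: exp}
For every $\delta\in(0,1)$ there are $\eta\in(0,1/2]$ and $n_0$ such that, whenever $n\geq n_0$ and $B\in\Class_n$ satisfies
$\varphi(\lceil\delta n\rceil)\leq1-\delta$, no set of diameter at most $2$ is $\eta n$-large.
\end{prop}
\begin{proof}
Assume the opposite. Then for every integer $m\geq2$ there are $n\geq m^4$, a body $B\in\Class_n$ as in the statement,
and an $(n/m)$-spread vector $X$ whose range has diameter at most $2$.
All objects below depend on $m$, and $o(1)$ refers to $m\to\infty$.
We will add to $X$ a noise of large entropy which fits in $B$, and analyze the coordinates of the sum one at a time.

\medskip
{\it Step 1: the noise.}
Let $\ell:=\lfloor n/m\rfloor$. For $t\in\R^m$, let $\hat t\in\R^n$ consist of the coordinates of $t$, each repeated $\ell$ times, followed by zeros.
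Then $t\mapsto\|\hat t\|$ is a $1$-symmetric norm on $\R^m$.
Suppose that $[n]$ is split into $m$ classes of sizes $n_j$, and that $|z_i|\leq|t_j|$ on the $j$-th class. Then
\begin{equation}\label{eq: classes}
\|z\|\leq M\|\hat t\|\quad\mbox{and}\quad\|z\|_*\leq M\|\hat t\|_*,\qquad\mbox{where }M:=\max_jn_j/\ell\geq1.
\end{equation}
To see this, keep a random set of $\min(\ell,n_j)$ coordinates of $z$ in each class and take the expectation.
If the indices are assigned to classes independently and uniformly, then $\E\max_jn_j\leq n/m+\sqrt n$, so $\E M=1+O(1/m)$.

Among the vectors with $0=t_0\leq t_1\leq\dots\leq t_m$ and $\|\hat t\|\leq1$, choose $t$ which maximizes the product of the increments $\Delta_j:=t_j-t_{j-1}$
(as in Lozanovskii's factorization theorem \cite{Lo}). All $\Delta_j$ are positive and $\|\hat t\|=1$.
Let $\gamma$ be the gradient of $\frac1m\sum_j\log\Delta_j$ at $t$, so that
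$$\gamma_j+\dots+\gamma_m=\frac{1}{m\Delta_j},\qquad\langle\gamma,t\rangle=1.$$
By maximality, $\gamma$ is an outer normal at $t$; that is, $\langle\gamma,y\rangle\leq\|\hat y\|$ for all $y\in\R^m$.
Lemma~\ref{l: ordering} gives $0\leq\gamma_1\leq\dots\leq\gamma_m$. Averaging over the blocks of length $\ell$ shows that $\|\hat\gamma\|_*\leq\ell$.

We define three functions on $(-1,1)$. Let $q$ be odd and piecewise linear, with $q(j/m)=t_j$.
Let $g$ be odd and equal to $m\gamma_j$ on $((j-1)/m,j/m)$. Let $G(s):=\int_s^1g$.
Then $g$ is nondecreasing, and $G$ is even, concave, positive and vanishes at $\pm1$.
On $((j-1)/m,j/m)$ we have $q'=1/G((j-1)/m)$. By concavity,
\begin{equation}\label{eq: Gq}
\frac{1-|s|}{1-|s|+1/m}\leq G(s)q'(s)\leq1.
\end{equation}
Testing $\gamma$ on the vector $(j/m)_{j\leq m}$ and using the assumption on $\varphi$, we get
\begin{equation}\label{eq: intG}
\int_0^1G=\int_0^1sg(s)\,ds\leq\sum_{j=1}^m\frac{j\gamma_j}{m}\leq\frac1m\sum_{j=1}^m\varphi(j\ell)\leq1-\delta^2+o(1).
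\end{equation}
In particular $G(0)\leq2$, since $G$ is concave and $\varphi\leq1$.
Also $t_j\geq j/(mG(0))$, and $\frac\ell n\sum_jt_j\leq1$ by \eqref{eq: top}, so $G(0)\geq1/4$. Consequently,
\begin{equation}\label{eq: tight}
\frac{1-|s|}{4}\leq G(s)\leq2,\qquad|q(s)|\leq4\log\frac1{1-|s|}.
\end{equation}
Below, $s$ also stands for a uniform point of $(-1,1)$, and the expectation of a function on $(-1,1)$ means its average.
Let $U$ be independent of $X$, with independent coordinates distributed as $q(s)$.

\medskip
{\it Step 2: a lower bound for the entropy.}
Put $\lambda:=(1-n^{-2})/(1+m^{-1/2})$ and $Z:=X/\lambda+U$.
By \eqref{eq: classes} and Markov's inequality for $M-1$, we have $\lambda U\in B'$ with probability $1-o(1)$.
So the event $\{X\in\lambda Z+B'\}$ has probability $1-o(1)$, whereas under the product of the laws of $X$ and $Z$ its probability is at most $2^{-n}e^{n/m}$.
The mutual information of $X$ and $Z$ equals $h(Z)-h(U)$, and the data processing inequality gives
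\begin{equation}\label{eq: info}
h(Z)-h(U)\geq(\log2-o(1))\,n.
\end{equation}

{\it Step 3: reduction to one dimension.}
Let $u$ be distributed as $q(s)$, let $\xi$ be independent of $u$ with finitely many values, and put $\zeta:=\xi+u$.
Let $F$ be the distribution function of $\zeta$. Then $\omega:=2F(\zeta)-1$ is uniform on $(-1,1)$, and $\zeta=Q(\omega)$ for a strictly increasing,
piecewise linear function $Q$ with finitely many jumps. Set
$$\alpha:=\E g(\omega)\xi,\qquad\beta:=\E g(\omega)u,\qquad a:=\E\,\sign(\omega)\xi.$$
The conditional means of $g(\omega)$ and $\sign(\omega)$ given $\xi$ are centered nondecreasing functions of $\xi$, so $\alpha\geq0$ and $a\geq0$.
By the rearrangement inequality and integration by parts,
$$\beta\leq\E gq=\E Gq'\leq1,\qquad\alpha+\beta=\E gQ=\frac12\int G\,dQ\geq\E GQ'.$$
Hence
\begin{equation}\label{eq: chain}
\E\log(GQ')\leq\log(\alpha+\beta)\leq\log(1+\alpha)\leq\log2+\frac{\alpha-1}{2}.
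\end{equation}
Denote by $D\geq0$ the difference between the two ends of \eqref{eq: chain}.
We have $h(\zeta)=\E\log(2Q')$ and $h(u)=\E\log(2q')$, so \eqref{eq: Gq} yields
\begin{equation}\label{eq: deficit}
h(\zeta)-h(u)=\log2+\frac{\alpha-1}{2}-D+o(1),
\end{equation}
where the term $o(1)=-\E\log(Gq')$ does not depend on $\xi$.

We apply this to $\xi=X_i/\lambda$, $u=U_i$ and $\zeta=Z_i$, conditionally on $Z_1,\dots,Z_{i-1}$.
The resulting variables $\omega_1,\dots,\omega_n$ are independent and uniform; this is Knothe's parametrization \cite{Kn}.
Let a bar denote averaging over $i$ and over the conditioning.
By \eqref{eq: classes}, the vector $v=(g(\omega_i))_{i\leq n}$ satisfies $\|v\|_*\leq Mm\ell\leq Mn$.
Applying \eqref{eq: width} to $v$ and to $(\sign(\omega_i))_{i\leq n}$, we get $\bar\alpha\leq1+o(1)$ and $\bar a\leq1+o(1)$.
The chain rule for entropy, \eqref{eq: info} and \eqref{eq: deficit} then give $\bar D=o(1)$.

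Take a positive $\kappa=o(1)$ with $\bar D\leq\kappa^2$. The average of $a+D/\kappa$ is at most $1+o(1)$.
So we can fix an index $i$ and a conditioning for which
\begin{equation}\label{eq: choice}
D=o(1),\qquad a\leq1+o(1).
\end{equation}
We translate the corresponding $\xi$ so that $Q(0)=0$; this changes none of $\alpha,\beta,a,D$.

\medskip
{\it Step 4: passing to the limit.}
Since $D\to0$, all inequalities in \eqref{eq: chain} are asymptotically tight. Thus $\alpha\to1$, $\beta\to1$, and $f:=GQ'/2$ satisfies
$\E\log f\to0$ and $\E f\leq1+o(1)$. Therefore $\E(f-1-\log f)\to0$, which implies $\E|f-1|\to0$.
As $\int G\,dQ\to4$, the jumps of $Q$ contribute $o(1)$ to this integral. So $G\,dQ\to2\,ds$ in total variation.

By \eqref{eq: tight}, along a subsequence $G$ converges locally uniformly on $(-1,1)$ to a positive, even, concave function $G_\infty$.
Put $q_\infty(s):=\int_0^s1/G_\infty$. By \eqref{eq: Gq} and the previous paragraph, $q\to q_\infty$ and $Q\to2q_\infty$ locally uniformly.
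In particular the variables $\xi=\zeta-u$ are tight. Along a further subsequence, $(\xi,u)$ converges in distribution to an independent pair $(\xi_\infty,u_\infty)$,
where $u_\infty$ is distributed as $q_\infty(s)$ and
\begin{equation}\label{eq: self}
\xi_\infty+u_\infty\ \mbox{ is distributed as }\ 2u_\infty.
\end{equation}
Comparing the interquartile ranges of the two sides, we see that $\xi_\infty$ is not constant.

We claim that $G_\infty$ is constant. For fixed $s\in(-1,1)$, the events $\{u>q(s)\}$ and $\{\zeta>Q(s)\}$ have the same probability.
Let $\mathcal A_s$ be their symmetric difference. Then
$$\Phi(s):=\E u\bigl(\ind_{\{u>q(s)\}}-\ind_{\{\zeta>Q(s)\}}\bigr)=\E|u-q(s)|\ind_{\mathcal A_s}\geq0.$$
Integrating against the nonnegative measure $dg$, we get
$$\int\Phi\,dg=\E gq-\beta\leq1-\beta\to0.$$
If the even function $G_\infty$ is not constant, then the measure $-G_\infty''$ has a point of support $s_0\in(-1,1)$.
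The measures $dg=-G''$ converge to it vaguely, so each neighborhood of $s_0$ eventually has $dg$-measure bounded away from zero.
Hence there are points $s_m\to s_0$ with $\Phi(s_m)\to0$.
Put $y:=q_\infty(s_0)$, so that $q(s_m)\to y$ and $Q(s_m)\to2y$. By the portmanteau theorem for open sets,
$$\Prob\{u_\infty>y,\ \xi_\infty+u_\infty<2y\}=\Prob\{u_\infty<y,\ \xi_\infty+u_\infty>2y\}=0.$$
The variable $u_\infty$ is independent of $\xi_\infty$ and has a positive density near $y$.
So the first equality forces $\xi_\infty\geq y$, and the second forces $\xi_\infty\leq y$, almost surely. This is impossible, and the claim is proved.

Thus $G_\infty\equiv1/b$ for some $b>0$, and $u_\infty$ is uniform on $[-b,b]$.
Taking characteristic functions in \eqref{eq: self}, we find that $\xi_\infty=\pm b$ with equal probabilities.
In particular $\sign(\xi_\infty+u_\infty)=\sign(\xi_\infty)$ almost surely.
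Since $Q(0)=0$, we have $a=\E|\zeta|-\E\,\sign(\zeta)u$.
The variables $u$ are uniformly integrable by \eqref{eq: tight}, so the last expectation tends to $\E\,\sign(\xi_\infty)u_\infty=0$.
Hence $\liminf a\geq2\E|u_\infty|=b$, and \eqref{eq: choice} gives $b\leq1$.
On the other hand, \eqref{eq: intG} gives $1/b\leq1-\delta^2$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: far}]
Let $k$ and $\eps$ be as in \eqref{eq: k}. If $k\leq\log^2n$, then $\eps\leq\eps_0$ for large $n$, and Lemma~\ref{l: small k} applies.
If $k>\log^2n$ and $\eps\leq\eps_0$, then by Lemmas~\ref{l: medium k} and~\ref{l: greedy} we need at most
$n^22^n\exp(-10^{-7}\log^2n)$ translates.
If $\eps>\eps_0$, put $\delta:=\eps_0^{20}/2$. Then $k-1\geq\delta n$, so $\varphi(\lceil\delta n\rceil)\leq1-\eps_0/2\leq1-\delta$.
By Proposition~\ref{p: exp} and Lemma~\ref{l: greedy}, we need at most $n^22^ne^{-\eta n}$ translates.
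In the last two cases the bound is below $2^n/n$ for large $n$.
\end{proof}

\begin{rem}
The constant $1/2$ in Theorem~\ref{t: main} cannot be improved. Let $\|x\|$ be the mean of the two largest numbers among $|x_1|,\dots,|x_n|$,
so that $\dist(B)=2$. Two points of $S=\{-1,1\}^n$ are at the diametral distance $2$ as soon as they differ in two coordinates.
A part of smaller diameter therefore contains at most two points, and $b_B(S)\geq2^{n-1}$.
\end{rem}

\begin{rem}
Our proof gives no explicit value of $C$, because of the compactness argument in Section~\ref{s: exp}.
It does not settle the Boltyanski--Gohberg conjecture for $n<C$, or for norms without symmetries.
The case of $1$-unconditional norms would be the natural next step. It cannot be reduced to large dimensions,
since passing from $(B,S)$ to $(B\times[-1,1],S\times\{-1,1\})$, with $S$ of diameter $2$, exactly doubles $b_B(S)$.
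\end{rem}

\end{document}
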